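# A state-independent quantum energy inequality for $P(\varphi)_2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the energy density of the $P(\varphi)_2$ quantum field theory, averaged along any smooth timelike curve, has a lower bound independent of the state. The result holds at every coupling, and the bound does not depend on the volume cutoff.

## 1. Introduction

A state-independent quantum energy inequality (QEI) bounds a worldline average of the energy density from below, uniformly in the state. The best previous results are these.

- Such bounds hold for free fields [1] and for two-dimensional conformal theories [2].
- They hold for integrable models with constant scattering function, such as the Ising and Federbush models [3]. For other integrable models there are one-particle theorems [3] and two-particle numerics [4].
- Fröb and Cadamuro [5] proved a bound for the sine-Gordon model with $\beta^2<4\pi$. It covers quasi-free states satisfying a positivity condition, and its constant depends on the adiabatic cutoff.
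- In general theories there are state-dependent or approximate inequalities [6], bounds along null lines, and bounds involving entropy [7]. These do not give a state-independent timelike bound.

To my knowledge, no such bound was known in a local relativistic model that is not free, conformal or integrable. We prove one for every $P(\varphi)_2$ model.

### The model

Let $\mathfrak F$ be the Fock space of mass $m>0$, with time-zero fields $\varphi,\pi$, annihilator $\mathsf a$, number operator $N$ and free Hamiltonian $H_0=d\Gamma(\omega)$. Here $\omega=(p^2+m^2)^{1/2}$ and $p=-i\partial_x$. For a polynomial $Q$ and a function $h$, write $Q(h)=\int h(x){:}Q(\varphi(x)){:}\,dx$.

Let $P$ be a real polynomial of even degree $d\ge4$ with positive leading coefficient. Set
$$H=H_0+P(g),\qquad U=\tfrac12m^2\varphi^2+P,\qquad \tilde U=U+P''/4\pi .$$
With $J_\pm=(\pi\pm\varphi_x)/\sqrt2$ and $T_\pm=\frac12{:}J_\pm^2{:}$, the conserved stress tensor (Lemma 1) is
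$$T_{00}=T_++T_-+U,\qquad T_{01}=T_+-T_-,\qquad T_{11}=T_++T_--\tilde U .$$

Let $Z(t)=(t,z(t))$ be a smooth timelike curve over a compact interval of positive times. Weights $w$ are supported in the interior of that interval. The cutoff $g\in C_c^\infty$ satisfies $0\le g\le1$, and $g=1$ within distance one of the time-zero causal shadow of the curve.

Put $v_\pm=t\pm z(t)$ and $Q_t=U-z'(t)^2\tilde U$. Then $T_{\mu\nu}\dot Z^\mu\dot Z^\nu=\sum_\pm v_\pm'^2T_\pm+Q_t$. The change to proper time can be absorbed in $w$.

A *mollifier* is an even probability density $k\in C_c^\infty$. Write $k_\delta=\delta^{-1}k(\cdot/\delta)$ and $k_{\delta,t}=k_\delta(\cdot-z(t))$. For two mollifiers $k,\tilde k$ define the semibounded form
$$\Theta_\delta(t)=e^{itH}\Big[\sum_\pm v_\pm'^2\,T_\pm(k_{\delta,t})+{:}Q_t(\varphi(\tilde k_{\delta,t})){:}\Big]e^{-itH}.$$
By Lemma 2, $\varrho(w)\psi=\lim_{\delta\to0}\int w\,\Theta_\delta\psi\,dt$ exists for $\psi\in C^\infty(H)$. The limit does not depend on the mollifiers, and it is unchanged if the last term is replaced by $Q_t(k_{\delta,t})$. Thus $\varrho(w)$ is the energy density restricted to the curve.

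**Theorem.** *Let $0\le w\in C_c^\infty$.*

1. *There is $C<\infty$, independent of $g$, such that*
$$\langle\psi,\varrho(w)\psi\rangle\ge-C\|\psi\|^2\qquad\text{for all }\psi\in C^\infty(H).$$
2. *For suitable fixed mollifiers and all small $\delta$, the form inequality $\int w\,\Theta_\delta\,dt\ge-C$ holds on all of $\mathfrak F$, with $C$ independent of $\delta$ and $g$.*
3. *For the weights $w((t-t_0)/T)$ with $T$ small, one can take $C=C_\eta T^{-1-\eta}$ for every $\eta>0$.*

The form in part 2 is local and independent of $g$. So part 2 holds in every locally Fock state of the infinite-volume theory, including all states of the vacuum sector [8]. The exponent in part 3 is the free-field one, up to $\eta$. We do not determine the optimal constant.

### Method

The idea of [5] is to write the interacting energy density as a sum of squares plus a remainder, and to control the remainder with Bogoliubov's local $S$-matrices. For a polynomial interaction the remainder is unbounded. We therefore use this splitting at each length scale, and only on "tame" vectors.

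The danger in other states is a Casimir cavity around the worldline, as in [9]. Proposition 9 shows that a failure of tameness near the curve is detected *on* the curve at the next finer scale. It is a quantitative relative of the timelike tube theorem [10]. The squares at the finer scale then pay for the failure, which allows an induction on scales.

## 2. The stress tensor on a worldline

We use the following standard facts.

- **(F1)** $H$ is essentially self-adjoint on $C^\infty(H_0)$ and bounded below. Its dynamics has propagation speed one and is locally independent of $g$ [8].
- **(F2)** $N^r(H+C)^{-r}$ is bounded for all $r$ [11].
- **(F3)** A Wick monomial of degree $r$ is bounded relative to $(N+1)^{r/2}$ by a constant times the $L^2$ norm of its kernel [8]. For ${:}\varphi^r{:}(h)$ with $h$ supported in an interval of length $\lambda\le\frac12$, that norm is $O(\|h\|_\infty\lambda|\log\lambda|^{r/2})$.
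- **(F4)** The time-zero local algebras satisfy duality. A Bogoliubov transformation with Hilbert–Schmidt (HS) antilinear part is unitarily implemented. The operator $H_*=H_0-\frac12m^2{:}\varphi^2{:}(g)$ generates the linear dynamics with squared mass $m^2(1-g)$, and preserves each $D(N^r)$ locally uniformly in time [12].

By (F2) and (F3), $\|H_0N^r\psi\|$ is bounded by a graph norm of a power of $H$.

**Lemma 1.** *If $g=1$ near $\operatorname{supp}h$, then on $C^\infty(H)$*
$$i[H,(T_\pm+\tfrac12U)(h)]=\mp(T_\pm-\tfrac12\tilde U)(h').$$

*Proof.* Let the subscript $\kappa$ denote convolution with $k_\kappa$, and define $P_\kappa$ using $\varphi_\kappa$. Wick's theorem gives
$$i[H_0,P_\kappa(h)]+i[P_\kappa(g),\tfrac12{:}\pi^2{:}(h)]=\int{:}P'(\varphi_\kappa)\big(h\pi_\kappa-(h\pi)_\kappa\big){:}\,,$$
$$i[P_\kappa(g),{:}\pi\varphi_x{:}(h)]=-\int{:}P'(\varphi_\kappa)(h\varphi_x)_\kappa{:}-\int c_\kappa\,{:}P''(\varphi_\kappa){:}\,,$$
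where $c_\kappa=\langle\varphi_\kappa\,(h\varphi_x)_\kappa\rangle$. The covariance has singular part $-\frac1{2\pi}\log|x-y|$, so symmetrizing gives $c_\kappa\to-h'/4\pi$.

After division by the largest $\omega(p_i)$, all kernels converge in $L^2$. Hence the forms converge on $C^\infty(H)$, to $0$ and $(P+P''/4\pi)(h')$ respectively. Now add the free conservation laws. ∎

The term $P''/4\pi$ is the polynomial counterpart of the quantum correction used in [5].

**Lemma 2.** *(a) Let $X(t)$ be a difference of two operators of the form ${:}\varphi^r{:}(k_{\lambda,t})$ or ${:}\varphi(k_{\lambda,t})^r{:}$, possibly with different mollifiers. For some $r_0$,*
$$\Big\|\int w\,e^{itH}X(t)e^{-itH}\psi\,dt\Big\|\lesssim\|w\|_{C^1}\lambda^{1/10}\|(H+C)^{r_0}\psi\|.$$

*(b) Put $h_t^\pm(x)=\int_t^\infty w(t')v_\pm'(t')^2k_\delta(x\pm t\mp v_\pm(t'))\,dt'$. On $C^\infty(H)$, the kinetic part of $\int w\Theta_\delta$ equals*
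$$\sum_\pm\Big[T_\pm(h_0^\pm)+\tfrac12U(h^\pm_0)+\tfrac12\int_0^\infty e^{itH}\big(U(\partial_th^\pm_t)\pm\tilde U(\partial_xh^\pm_t)\big)e^{-itH}dt\Big].\tag{1}$$
*Each first derivative of $h^\pm$ is a smooth multiple of $w(t)k_{\delta,t}$ plus a function bounded by $C\|w\|_{C^1}$.*

*Proof.* (a) By (F3), $X$ is bounded relative to $(N+1)^{r/2}$ by a power of $|\log\lambda|$. Divide time into intervals of length $\lambda^{3/4}$. On one of them, starting at $0$ say, freeze $w$ and replace $z$ by its tangent line. Duhamel's formula and (F2) give
$$e^{itH}X(t)e^{-itH}\psi=e^{it\,d\Gamma(\omega-z'(0)p)}X(0)\psi+O(\lambda^{1/4}).$$
Split $X(0)\psi$ at $H_0=E:=\lambda^{-7/8}$.

For momenta below $E$, the two kernels have relative difference $O(\lambda E)$. The part of $\psi$ above $E$ has $N$-moments $O(E^{-1/2})$. So the low part is $O(\lambda^{1/8})$, up to logarithms.

Since $\omega-z'(0)p\gtrsim\omega$, the time average of the high part is $O(E^{-1}\lambda^{-3/4})=O(\lambda^{1/8})$, again up to logarithms.

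(b) We have $(\partial_t\mp\partial_x)h^\pm=-wv_\pm'^2k_{\delta,t}$, so Lemma 1 gives (1). For the derivatives, integrate by parts in $t'$. ∎

Part (a) can be summed over dyadic $\lambda$. As $\delta\to0$, the functions $h_0^\pm$ converge smoothly, and the bounded functions in (b) converge in $L^2$. This proves the assertions about $\varrho(w)$ in Section 1.

## 3. Local number operators

### Scales

Fix $\gamma=1/(20d^2)$ and $0<\theta\le\gamma/(100d)$. To a small scale $\varepsilon$ attach
$$\varepsilon'=\varepsilon^{1+\theta},\quad L=\varepsilon^{-\theta},\quad\Lambda=\varepsilon^{-6\gamma},\quad\Phi=\varepsilon^{-(2+\gamma)/d},\quad\Phi_*=L^3\Phi,\quad\Xi=\varepsilon^{-100}.$$
We write $x\prec y$ for $x\le C|\log\varepsilon|^Cy$. *Negligible* means $O(\varepsilon^{10})$. The choice of $\gamma$ gives, with a positive power of $\varepsilon$ to spare,
$$\varepsilon^2\Phi_*^{d-1}\Lambda^{d/2}\le\varepsilon^{1/d},\qquad L\,\Phi_*^{d-1/2}\varepsilon^{2-5d\gamma}\le\varepsilon^{1/(2d)}.\tag{2}$$

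For $X\ge0$ put $[\![X]\!]=X/(1+X)$. This function is operator monotone, and
$$\langle\psi,[\![X]\!]\psi\rangle=\inf_\xi\big(\langle\xi,X\xi\rangle+\|\psi-\xi\|^2\big),\tag{3}$$
where $\xi$ runs over any core.

### Currents

We use the interaction picture of $H_*$, with states $\psi_t=e^{itH_*}e^{-itH}\psi$. Constructions at time zero are moved to time $t$ by conjugation with $e^{itH_*}$.

Near the curve, $J_\pm(t,x)=j_\pm(t\pm x)$, where $j_\pm(y)=J_\pm(\pm y)$. We call $t\pm x$ the *labels* of the point $(t,x)$. With $e=(1-p/\omega)/2$ and $\mathsf a_\pm(y)=\mathsf a(\pm y)$,
$$j_\pm=-i\omega^{1/2}\big(e\,\mathsf a_\pm-(1-e)\mathsf a_\pm^*\big).\tag{4}$$

A cutoff is a pair $\chi=(\chi_+,\chi_-)$ of real functions of the labels. A function of the curve parameter defines such a pair by composition with $v_\pm^{-1}$. With $\mathsf E=1(p<0)$, put
$$b_\chi=\mathsf E\,\omega^{-1/2}\chi j,\qquad \mathsf T(h)=\tfrac12\sum_\pm\int h_\pm{:}j_\pm^2{:}\,,\qquad E_\chi=b_\chi^*\,\omega\,b_\chi .$$
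Normal ordering gives the sum-of-squares identity of [1]:
$$E_\chi=\mathsf T(\chi^2)+c_\chi,\qquad0\le c_\chi\lesssim\|\chi\|_{H^1}^2.\tag{5}$$
For smooth $h\ge0$ one has $|(\sqrt h)'|^2\lesssim\|h''\|_\infty$. So (5) gives $\mathsf T(h)\ge-C\lambda\|h\|_{C^2}$ when $h$ is supported in intervals of length $\lambda$.

### Columns

A *column* is an operator $b=X\mathsf a+X'\mathsf a^*+y$ from $\mathfrak F$ to $\mathfrak k\otimes\mathfrak F$. Here $\mathfrak k$ is a Hilbert space, $y\in\mathfrak k$, and $\|X\|+\|X'\|_{HS}\prec1$. Write $b^\dagger$ for its componentwise adjoint and $b^r$ for its $r$-fold product, with values in $\mathfrak k^{\otimes r}\otimes\mathfrak F$. The commutation relations give
$$\|Xb^\dagger\xi\|^2=\|\bar Xb\,\xi\|^2+O_\prec(\|X\|_{HS}^2)\|\xi\|^2.\tag{6}$$

A column $c$ is *subordinate* to $b$ if $c=Xb+X'b^\dagger$ with $\|X\|+\|X'\|_{HS}\prec1$. This relation is transitive and implies $\|c\xi\|\prec\|b\xi\|+\|\xi\|$. For every column $c$, the commutator $[c,b^*b]$ is subordinate to $b$, because the matrix $[c,b^*]$ is bounded and $[c,b]$ is HS.

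Call a function *admissible* if it is supported in a fixed bounded interval and
$$\|f\|_\infty^2+\int|\hat f(p)|^2(1+|p|)\log(2+|p|)\,dp\prec1.$$
Smooth plateau functions whose edges have width a fixed power of $\varepsilon$ are admissible.

For such a plateau function $s$, let $q=\varphi(k_0)$, where $k_0$ is a normalized bump in $\operatorname{supp}s$ at the scale of the edges. Put
$$\mathsf a_s=2^{-1/2}(\omega^{1/2}s\varphi+i\omega^{-1/2}s\pi),\qquad s^\circ=2^{-1/2}\omega^{1/2}s,\qquad\mathsf a_s^0=\mathsf a_s-q\,s^\circ .$$

**Lemma 3.** *Let all cutoffs below be admissible.*

*(a) $b_\chi$ is a column. If $\chi=\sum f_i\chi_i$, then $b_\chi$ and $j(\chi)$ are sums of columns subordinate to the $b_{\chi_i}$.*

*(b) If $\chi$ has support of length $O(\lambda)$, with $\lambda\in\{\varepsilon,\varepsilon'\}$, then $b_\chi^*b_\chi\prec\lambda E_\chi+1$.*

*(c) If $\chi=1$ on the labels of $\operatorname{supp}s$, then $\mathsf a_s^0$ is subordinate to $b_\chi$.*

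*Proof.* We have
$$\int\big(\omega(p+p')^{1/2}\omega(p')^{-1/2}-1\big)^2dp'\lesssim(1+|p|)\log(2+|p|).$$
So $\omega^{\pm1/2}f\omega^{\mp1/2}-f$ has HS norm $\prec1$. By inspection of their kernels, so do $[\mathsf E,f]$ and $(e-\mathsf E)f$. Now (a) follows from (4) and $\omega^{-1/2}\chi j=b_\chi+b_\chi^\dagger$.

For (b), write $\chi=f\chi$ with $f$ a bump at scale $\lambda$. The logarithmic kernel of $\omega^{-1}$ gives $\|\omega^{-1/2}f\|^2\prec\lambda$. Apply (6) to $b_\chi=\mathsf E\omega^{-1/2}f\omega^{1/2}(b_\chi+b_\chi^\dagger)$.

For (c), the identity $\omega^{1/2}=\omega^{-3/2}(m^2+p^2)$ gives
$$\mathsf a_s^0=i\omega^{-1/2}\big(e\,sJ_++(1-e)sJ_-\big)+2^{-1/2}\omega^{-3/2}(m^2s-ips')(\varphi-q).\tag{7}$$
The first term is treated as in (a). In the second, $\varphi-q$ is the primitive of $\varphi_x=(J_+-J_-)/\sqrt2$ with zero $k_0$-average. Taking this primitive maps $H^{-1/2}$ to $H^{1/2}$ locally, with norm $\prec1$. Finally, $\omega^{-1/2}s'\omega^{-1/2}$ and $\omega^{-3/2}s\omega^{-1/2}$ have HS norm $\prec1$. ∎

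The difference of two normalized spatial smearings of $\varphi$, at equal or different times, is $j(h)$ with $h$ supported between their labels. So part (a) applies to such differences.

### Cutoff operators

Fix an integer $n\ge22/(\gamma\theta)$. For a column $b$ and $K\ge\varepsilon^{-\gamma}$ put
$$R=(1+b^*b/K)^{-1},\qquad\bar G(b,K)=(1-R^n)^n,\qquad G(b,K)=1-\bar G(b,K).$$
Let $Y$ be a product of $O(L)$ operators $G(b_i,K_i)$ or $\bar G(b_i,K_i)$. We say that $Y$ *controls $c$ at level $M$* if $c=\sum c_i$, where each $c_i$ is subordinate to the column $b_i$ of a factor $G(b_i,K_i)$, and $\sum K_i^{1/2}\lesssim M^{1/2}$ over these indices.

**Lemma 4.** *(a) Each iterated commutator of $Y$ with columns has norm $\prec L(\min K_i)^{-1/2}$.*

*(b) If $Y$ controls $c$ at level $M$, then $\|c^rY\|\prec M^{r/2}$ for $r\le n$.*

*(c) $\|\bar G(c,K)\xi\|\prec K^{-n/2}\sum_{r\le n}\|c^r\xi\|$.*

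*(d) If $Y$ controls $c$ at level $M$ and $K\ge L^\gamma M$, then $\bar G(c,K)Y$ and $Y\bar G(c,K)$ are negligible. The same holds with $1(c^*c\ge K)$ in place of $\bar G(c,K)$.*

*Proof.* Conjugating $b^*b$ by $(\min(N,l)+C)^r$, with $C$ large, changes it by an operator of norm $\prec1\ll K$, uniformly in $l$. Hence $R$ preserves $D(N^r)$ for each fixed $r$. This justifies the commutations below.

We have $[c,R]=-K^{-1}Rc'R$ with $c'$ subordinate to $b$. Operators of the four types
$$R,\qquad K^{-1/2}c'R,\qquad K^{-1/2}Rb^*,\qquad K^{-1}c'Rb^*$$
have norm $\prec1$. The commutator of a column with any of them is $K^{-1/2}$ times a sum of products of such operators and constant tensors of norm $\prec1$. All factors of $Y$ are contractions, so the Leibniz rule gives (a).

For (b), expand $c^r$ in the $c_i$. Each $G(b_i,K_i)$ is divisible by $R_i^n$, so every occurrence of $c_i$ can be assigned its own factor $R_i$. Commute it to that factor and use $\|c_iR_i\|\prec K_i^{1/2}$. A commutator with an assigned resolvent still contains that resolvent as a factor, so the procedure can be repeated.

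For (c), note that $\bar G$ is divisible by $(1-R)^n$ and that $1-R=K^{-1/2}(K^{-1/2}Rc^*)c$. Commute the factors $c$ to the right.

Part (d) follows from (b) and (c), applied to $Y$ and $Y^*$, and from $1(c^*c\ge K)\le2\bar G(c,K)$. ∎

## 4. Tame vectors

A *frame* of radius $R$ at scale $\varepsilon$, say at time zero, consists of:

- the inner interval $I=\{|x-z(0)|\le R\varepsilon\}$;
- a bump $s$ at scale $\varepsilon$, equal to one within $3\varepsilon$ of $I$ and supported within $4\varepsilon$ of $I$, with $\sqrt{1-s^2}$ smooth;
- the field $q=\varphi(k_0)$, with $k_0$ supported in $\{s=1\}\setminus I$;
- a level $\hat\Phi\le\Phi_*$.

We localize with a second copy of the field, as in the Fock-space partitions of unity of [13]. By (F4), the pointwise rotation $\varphi\mapsto s\varphi+\sqrt{1-s^2}\,\tilde\varphi$, together with the same rotation of $\pi$, is implemented by a unitary $\mathcal U$ on $\mathfrak F\otimes\mathfrak F$. It fixes the observables of the first copy in $\{s=1\}$, and
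$$\mathcal U^*\mathsf a\,\mathcal U=\mathsf a_s+(\text{a column in the second copy}).\tag{8}$$

Choose $u\in C_c^\infty(-1,1)$ with $\sum_{a\in\mathbb Z}u(\cdot-a)^2=1$, and let $\Omega$ be the Fock vacuum. Define the isometry
$$\mathcal V\psi=\bigoplus_{a\in\mathbb Z}\mathcal U\big(u(q-a)\psi\otimes\Omega\big).$$
It intertwines every observable localized in $I$ with the same observable on the first copy.

Let $W_a$ be the Weyl operator that shifts $\varphi$ by $as$. Fix a smooth even $f_0$ with values in $[0,1]$, zero on $[-1,1]$ and one outside $[-2,2]$. On the first copy define
$$\Pi_0=\big(1-f_0(N/\Lambda)\big)(1+H_0/\Xi^2)^{-2},\qquad\Pi=\bigoplus_a1(|a|\le\hat\Phi)\,W_a\Pi_0W_a^*.$$
Vectors in the range of $\Pi$ are called *tame*.

**Lemma 5.** *Let $\lambda\in\{\varepsilon,\varepsilon'\}$. Let $h$ have support of length $O(\lambda)$, with $|h^{(r)}|\lesssim\lambda^{-r}$. Then*
$$\|\mathsf T(h)\xi\|\prec\|H_0\xi\|+\lambda^{-1}\|(N+1)\xi\|,\qquad\|[\mathsf T(h),\Pi_0]\|\lesssim\lambda^{-1}.$$

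*Proof.* By (4), the number-conserving part of each chirality is $d\Gamma(K)$ with $K=e\omega^{1/2}h\omega^{1/2}e$. Here $\|K\omega^{-1}\|\prec1$ and $\pm i[\omega,K]\lesssim\omega/\lambda$, which gives both bounds for this part.

The pair terms have a kernel $K'$ proportional to $\hat h(p+p')(\omega\omega')^{1/2}e(p)e(p')$. Since $e(p)=O(p^{-2})$ as $p\to+\infty$, we have $\|K'\|_2\lesssim\lambda^{-1}$ and $\|(\omega+\omega')^{1/4}K'\|_2\lesssim\lambda^{-5/4}$. The first estimate gives the operator bound and the commutator with $f_0(N/\Lambda)$. By the second, the commutator with the resolvent of $H_0/\Xi^2$ is $O(\Lambda\lambda^{-5/4}\Xi^{-1/2})$ on $N\lesssim\Lambda$. ∎

Letting $\Xi$ and then $\Lambda$ tend to infinity in this proof also shows that $\mathsf T(h)$ is essentially self-adjoint on $D(H_0)\cap C^\infty(N)$. By duality, its closure is a local observable. The same argument applies to $b_\chi^*b_\chi$ on $C^\infty(N)$.

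**Lemma 6.** *Let $\zeta=W_a\Pi_0\xi$ with $\|\xi\|\le1$ and $|a|\le\Phi_*$. Let $\zeta^\sharp$ be the mollified average of $e^{-itH}\zeta$ over $|t|\le\varepsilon^{1000}$. Then $\zeta^\sharp\in C^\infty(H)$ and*
$$\|(N+1)(\zeta^\sharp-\zeta)\|\le\varepsilon^{100},\qquad\|H_0(\zeta^\sharp-\zeta)\|\lesssim\varepsilon^{-1}.$$
*With $W_{a,t}=e^{-itH_0}W_ae^{itH_0}$, for $|t|\lesssim\varepsilon$ and every $r$,*
$$\|N^rW_{a,t}^*e^{-itH}\zeta^\sharp\|\lesssim_r\Lambda^r.\tag{9}$$

*Proof.* The operator $W_{a,t}$ shifts $\varphi$ by a Klein–Gordon solution $u_t$. This solution is $O(\Phi_*)$, has support of length $O(\varepsilon)$, and equals $a\cos mt$ in the domain of dependence of $I$. By (F3) and (2),
$$W_{a,t}^*P(g)W_{a,t}-\int gP(u_t)\,dx\quad\text{has norm }\lesssim\varepsilon^{-1+1/d}\text{ on }N\le3\Lambda.\tag{10}$$

Remove the constant as a phase and iterate Duhamel's formula $l$ times. This shows that $W_{a,t}^*e^{-itH}\zeta$ is within $O(\varepsilon^{l/d})$ of a vector with $N\le2\Lambda+ld$. Over the averaging interval, the shift changes by a one-particle vector of norm at most one. So $W_{a,t}^*e^{-itH}\zeta^\sharp$ is within $O(\varepsilon^{l/d})$ of a vector satisfying (9).

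By (F2), the $N^{2r}$-norm of the difference is bounded by a negative power of $\varepsilon$ independent of $l$. Cauchy–Schwarz with $l$ large proves (9).

We have $\|H(H_0+1)\zeta\|\le\varepsilon^{-450}$. Interpolation with (9) therefore bounds each fixed $N$-moment of $\zeta^\sharp-\zeta$ by $\varepsilon^{100}$. Finally, write $H_0=H-P(g)$ and note that $H$ commutes with the time average. Then (10) at $t=0$ gives the bound on $H_0(\zeta^\sharp-\zeta)$. ∎

**Lemma 7.** *Let $\lambda\in\{\varepsilon,\varepsilon'\}$. Suppose the plateaus of $O(L)$ bumps $\chi_i$ at scale $\lambda$ cover the labels of $\operatorname{supp}s$, with margins of order $\lambda$. For unit vectors $\psi$,*
$$\|(1-\Pi)\mathcal V\psi\|^2\lesssim\sum_i\langle[\![\lambda^{1+\gamma}E_{\chi_i}]\!]\rangle_\psi+\|1(|q|>\hat\Phi-1)\psi\|^2+\varepsilon^{5\gamma/2}.$$

*Proof.* The middle term accounts for the summands with $|a|>\hat\Phi$. In each other summand, we count particles with the shifted annihilator $\hat{\mathsf a}=\mathsf a-as^\circ$.

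Put $K=\varepsilon^{-3\gamma}$ and $Y=\prod_iG(b_{\chi_i},K)$. For $0\le G\le1$,
$$\|G\xi+(1-G)\psi\|^2\le\|\xi\|^2+\langle\psi,(1-G)\psi\rangle.$$
Iterating gives the quantum union bound (compare [14]) $\|\psi-Y\psi\|^2\le\sum_i\langle\bar G(b_{\chi_i},K)\rangle_\psi$. By Lemma 3(b), we may therefore replace $\psi$ by $Y\psi$.

By (8) and Lemmas 3 and 4, $\|\hat{\mathsf a}\,\mathcal VY\psi\|^2\prec L^2K$. So the probability of more than $\Lambda$ particles is $\prec L^2\varepsilon^{3\gamma}$. It remains to exclude particles with $|p|\ge2\Xi$, because the second factor of $\Pi_0$ then differs negligibly from one.

Let $\sigma=\sigma_\pm(p)$ rise smoothly from $0$ to $1$ on $\Xi\le\mp p\le2\Xi$. For each sign choose a spatial partition $\sum f_i^2=1$ at scale $\lambda$. One member vanishes on $\operatorname{supp}s$, and the others are supported in the plateaus of the $\chi_i$. Put $t_i=\sigma f_i^2\sigma$, with the sign included in the index. On $l$ particles,
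$$1-\Big(1-\sum_it_i\Big)^{\otimes l}\le\sum_i\big(1-(1-t_i)^{\otimes l}\big)\le2\sum_i[\![d\Gamma(t_i)]\!].$$
The first inequality follows by expanding both sides into positive tensor products. The left side dominates the projection to be estimated.

The HS remainders in (7) and (8), the vector $s^\circ$, and $[\mathsf a^0_s,q]$ become negligible when multiplied by $\sigma$. Also $\|[\sigma\omega^{-1/2},f_i]\omega^{1/2}\|_{HS}^2\lesssim(\lambda\Xi)^{-1}$. Thus $f_i\sigma\mathsf a_s^0$ is a contraction applied to $\sigma b_{\chi_i}$, up to negligible multiples of columns controlled by $Y$. For the member vanishing on $\operatorname{supp}s$, only the negligible terms remain. Commuting past $Y$ by Lemma 4(a), we obtain
$$\|f_i\sigma\hat{\mathsf a}\,\mathcal VY\xi\|^2\lesssim\Xi^{-1}\langle\xi,E_{\chi_i}\xi\rangle+O_\prec(L^2/K)\|\xi\|^2.$$
Use $\mathcal VY\xi$ as a trial vector in (3), and sum over $i$. ∎

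Fix a large $R_0$, depending only on $\sup|z'|$. Fix an even bump $\chi_0$ equal to one on $[-R_0-6,R_0+6]$. From now on $k=\chi_0^2/\int\chi_0^2$ and $\operatorname{supp}\tilde k\subset[-1,1]$. Let $\chi_{\varepsilon,t}$ be the pair $\chi_0((y-v_\pm(t))/\varepsilon)$.

Define the bounded Heisenberg observable $F_\varepsilon(t)$ by
$$\langle F_\varepsilon(t)\rangle_\psi=\Big\langle[\![\varepsilon^{1+\gamma}E_{\chi_{\varepsilon,t}}]\!]+f_0\big(\varphi(t,\tilde k_{\varepsilon,t})/\Phi\big)\Big\rangle_{\psi_t}.$$
It detects large kinetic energy or a large field near $Z(t)$. For a frame at time $t$ with radius $R_0$ and $\hat\Phi=4\Phi$,
$$\|(1-\Pi)\mathcal V\psi_t\|^2\lesssim\langle F_\varepsilon(t)\rangle_\psi+\varepsilon^{5\gamma/2}.\tag{11}$$
Indeed, apply Lemma 7 with one bump. The difference $q-\varphi(t,\tilde k_{\varepsilon,t})$ commutes with $q$, and Lemma 3(a,b) bounds the probability that it exceeds $\Phi$.

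## 5. The worldline controls its causal envelope

### Local $S$-matrices

For a region $\Delta\subset\{t\ge0\}$ that is bounded in time, with sections $\Delta_t$, define the time-ordered product
$$S(\Delta)=\prod_{t\in\alpha\mathbb N}\exp\big(-i\alpha\,e^{itH_*}U(g1_{\Delta_t})e^{-itH_*}\big),\qquad|\Delta|=\alpha\sum_t|\Delta_t|.$$
All estimates below are understood in the limit superior as $\alpha\to0$. By Trotter's formula, $S(\{t'<t\})\psi\to\psi_t$.

A *past set* is a set containing its own causal past within $\{t\ge0\}$. Spacelike separated factors commute. So for past sets $\mathcal P\subset\mathcal P'$ we have Bogoliubov's factorization $S(\mathcal P')=S(\mathcal P'\setminus\mathcal P)S(\mathcal P)$. This has the following consequence.

**(C)** If $O$ is localized spacelike to the symmetric difference of two past sets $\mathcal P,\mathcal P'$, then $\|OS(\mathcal P)\psi\|=\|OS(\mathcal P')\psi\|$.

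If $\Delta$ lies in the forward domain of dependence of the inner interval of a frame, then (F3), (F4) and (2) give, in the summand $a$,
$$\|(S(\Delta)-e^{-i|\Delta|U(a)})\Pi\|\lesssim\varepsilon^{1/d}.\tag{12}$$

### A growing double cone

Put $\varepsilon_0=\varepsilon$ and $\varepsilon_{j+1}=\varepsilon_j^{1+\theta}$, and set
$$L_j=\varepsilon_j^{-\theta},\qquad K_j=\varepsilon_j^{-7\gamma},\qquad M_j=\varepsilon_j^{-8\gamma},\qquad e_j=\varepsilon\,\Phi_*^{d-1}\varepsilon_j^{1-5d\gamma}.$$
At step $j$ we use Section 3 at scale $\varepsilon_j$.

Fix a time $\tau$, and let $D(\ell)$ be the closed double cone with tips $Z(\tau)$ and $Z(\ell)$. We only use $\ell_0\le\ell\le\tau+O(\varepsilon)$. Here $\ell_0=\tau+C_0\varepsilon'$, and $C_0$ is a large constant depending only on $\sup|z'|$, fixed before $R_0$.

Let $\mathcal P(\ell)$ consist of $D(\ell)$ and all points outside the causal future of $Z(\tau)$, up to a fixed late time. This is a past set. Put $\psi[\ell]=S(\mathcal P(\ell))\psi$.

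Suppose $O$ is localized on a horizontal segment $\Sigma$ at time $t$, where $\Sigma$ lies inside the future of $Z(\tau)$ and has $Z(\ell)$ in its causal past. Let $\Delta$ be the part of the strict past of $\Sigma$ outside $\mathcal P(\ell)$. Then (C) gives
$$\|O\psi_t\|=\lim_{\alpha\to0}\|OS(\Delta)\psi[\ell]\|.\tag{13}$$

We use three kinds of columns.

- $c_j(\ell)=b_\chi$, where $\chi=1$ on $[\ell-4\varepsilon_j,\ell+4\varepsilon_j]$ and $\chi=0$ beyond distance $5\varepsilon_j$ from $\ell$.
- $o_j(\ell)=b_\chi$, where $\chi=1$ on $[\tau+\varepsilon',\ell+\varepsilon_j]$ and $\chi=0$ outside $[\tau,\ell+2\varepsilon_j]$. The past edge of $\chi$ is the same for all $j$ and $\ell$. It equals $((t-\tau)/\varepsilon')^\theta$ near $\tau$, and is smooth and positive afterwards. This cutoff is admissible.
- $\varphi_0$, a normalized spatial smearing of $\varphi$ of width comparable to $\varepsilon'$, centered at $Z(\tau+\varepsilon')$ and well inside the cone.

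Thus $o_j(\ell)$ counts particles in the cone built so far, and $c_j(\ell)$ counts those about to enter it.

**Lemma 8.** *Let $|a|\le\Phi_*$. Suppose $Y$ controls $o_{j+1}(\ell)$ and $\varphi_0-a$ at level $M_j$. Let $\Delta\subset D(\ell)$ have sections consisting of $O(1)$ intervals of length $O(\varepsilon_j)$. Then*
$$\|(S(\Delta)-e^{-i|\Delta|U(a)})Y\|\lesssim e_j.$$

*Proof.* Cut each section into pieces $B$ at dyadic distance $\lambda$ from the past boundary of the cone. Choose $s=1$ on $B$, with edges of width a small multiple of $\min(\lambda,\varepsilon_{j+1})$. Write
$$\mathsf a_s-as^\circ=\mathsf a_s^0+(q-\varphi_0)s^\circ+(\varphi_0-a)s^\circ.$$
By Lemma 3, the first two terms are subordinate to $o_{j+1}(\ell)$, up to logarithms of $\lambda$ and a factor $\lambda^{-\theta}$ from dividing by the past edge. Lemma 4(b) therefore bounds the moments of this column on the range of $Y$.

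The rotation (8) fixes $U(1_B)$. Applying (F3) after the rotation gives, up to logarithms,
$$\|(U(1_B)-|B|U(a))Y\|\lesssim\min(\lambda,\varepsilon_j)\,\lambda^{-d\theta}\,\Phi_*^{d-1}M_j^{d/2}.$$
Sum over $\lambda$, and then over the factors of $S(\Delta)$, whose total duration is $O(\varepsilon)$. ∎

**Proposition 9.** *For each $R$ there is $R'$ with the following property. For a frame at time $t_0$ with radius $R$ and $\hat\Phi=\Phi_*$, and every unit vector $\psi$,*
$$\|(1-\Pi)\mathcal V\psi_{t_0}\|^2\lesssim\frac{L^2}{\varepsilon}\int_{|t-t_0|\le R'\varepsilon}\langle F_{\varepsilon'}(t)\rangle_\psi\,dt+\varepsilon^{2\gamma}.$$

*Proof.* **Step 1: decomposition by the first large cell.** Fix $|a|\le\Phi_*$. For $j\ge1$ put
$$X_j(\ell)=\bar G(c_j(\ell),K_j)\,G\big(o_j(\ell)\oplus(\varphi_0-a),M_j\big),\qquad x_j(\ell)=\limsup_{\alpha\to0}\|X_j(\ell)^*\psi[\ell]\|.$$
This is the amplitude for the cone to contain few particles while the next cell contains many.

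Given $j\ge0$ and $\ell$, put $\ell^i=\ell+i\varepsilon_{j+1}$ for $0\le i\le i_*=O(L_j)$, and
$$G_i=G(c_{j+1}(\ell^i),L_jK_{j+1}),\qquad Y_i=(1-G_i)G_{i-1}\cdots G_0,\qquad Y_\infty=G_{i_*}\cdots G_0.$$
Then $Y_\infty+\sum_iY_i=1$ and $\sum_i\|Y_i\xi\|^2\le\|\xi\|^2$.

Let $X$ be a product that controls $o_{j+1}(\ell)$ and $\varphi_0-a$ at level $M_j$. By Lemma 3(a), $Y_iX$ controls $o_{j+1}(\ell^i)$ at level $M_j$, since $L_j^3K_{j+1}\le M_j$. Lemma 4(d) shows that $(1-X_{j+1}(\ell^i))Y_iX$ is negligible. Lemma 8 applies to $D(\ell^i)\setminus D(\ell)$. Hence, for $\|\psi\|\le1$,
$$|\langle Y_iX\xi,\psi[\ell]\rangle|\le\|Y_iX\xi\|\,x_{j+1}(\ell^i)+Ce_j\|\xi\|.\tag{14}$$

**Step 2: quiet vectors.** Call $\psi\in C^\infty(H)$ with $\|\psi\|\le1$ *quiet at $\ell$* if
$$\|\bar G(c_j(t),K_j/L_j)\psi_t\|\le\varepsilon_j^2\qquad\text{for all }j\ge1,\ t\in[\ell,\ell+C\varepsilon'].$$
Here $C$ depends only on $\sup|z'|$. We claim that quietness implies $x_1(\ell)\lesssim e_1$.

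Apply Step 1 with $X=X_j(\ell)$. Choose $i_*$ so that $D(\ell^{i_*})$ contains the region $\Delta$ of (13) for $O=\bar G(c_j(\ell),K_j/L_j)$ at time $\ell$. By Lemma 4(d), $(1-O)Y_\infty X$ is negligible. Lemma 8, (13) and quietness then give $|\langle Y_\infty X\xi,\psi[\ell]\rangle|\lesssim e_j\|\xi\|$.

Combine this with (14) and Cauchy–Schwarz. Let $x_j$ denote the supremum over the times reached by the iteration, all of which lie in $[\ell,\ell+C\varepsilon']$. Then $x_j^2\lesssim L_jx_{j+1}^2+e_j^2$, that is,
$$x_j^2/\varepsilon_j\le C\,x_{j+1}^2/\varepsilon_{j+1}+C\,e_j^2/\varepsilon_j.\tag{15}$$

To terminate the iteration, note that (13) also gives
$$x_j(\ell)\le\varepsilon_j^2+\limsup_{\alpha\to0}\|(S(\Delta)-1)\psi[\ell]\|.$$
Cut $\Delta$ into $O(1/\varepsilon_j)$ horizontal slabs $\Delta^i$ of duration $\varepsilon_j$, starting at times $t_i$, and add them in order. Let $\Delta^i_-$ be the part of the past of $\Delta^i$ that lies after $t_i$ and outside $\Delta^i$. By (C), the $i$-th increment has limiting norm
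$$\|(S(\Delta^i)-1)S(\Delta^i_-)\psi_{t_i}\|\le\|(S(\Delta^i)-1)\psi_{t_i}\|+2\|(S(\Delta^i_-)-1)\psi_{t_i}\|.$$
By (F2)–(F4), this is at most $C_\psi\varepsilon_j^2|\log\varepsilon_j|^C$. Thus $x_j\le C_\psi\varepsilon_j|\log\varepsilon_j|^C$, and $C^jx_j^2/\varepsilon_j\to0$. Summing (15) proves the claim, with a constant independent of $\psi$.

**Step 3: approximation by quiet vectors.** Let $\psi$ be any unit vector. Take the frame of (11) at scale $\varepsilon'$ and time $\ell$, and use $\ell$ as the origin of time. Put $\psi'=\mathcal V^*(\Pi\mathcal V\psi)^\sharp$. By (11) and Lemma 6,
$$\|\psi-\psi'\|^2\lesssim\langle F_{\varepsilon'}(\ell)\rangle_\psi+\varepsilon^{5\gamma/2}.$$

The observables in the definition of quietness, and their small time translates, are localized in the inner interval. So they intertwine with $\mathcal V^*$. There the shift $a\cos mt$ changes $c_j$ by a vector of norm at most one. By (9) and Lemma 4(c), these observables have norm at most $\varepsilon_j^2$ on $\psi'$. An arbitrarily short time average of $\psi'$ is therefore quiet at $\ell$.

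**Step 4: the whole cone.** Take $\tau=t_0-C\varepsilon$ with $C=C(R)$ large. Use Step 1 with $j=0$ and $\ell=\ell_0$, on a grid reaching $t_0+C\varepsilon$. Put
$$X=G(o_1(\ell_0),K_1)\,G(\varphi_0,L^4\Phi^2),\qquad\beta^2=\langle F_{\varepsilon'}(\tau)\rangle_\psi+\sum_i\langle F_{\varepsilon'}(\ell^i)\rangle_\psi+L\varepsilon^{5\gamma/2}.$$

The factors of $X$ are localized in $D(\ell_0+2\varepsilon')$. By (C), we may evaluate them on $S(\Delta)\psi_\tau$ for a region $\Delta$ of diameter $O(\varepsilon')$. Apply (11) and (12) at scale $\varepsilon'$, where $|a|\le4L\Phi$, followed by Lemma 4(c). This gives
$$\|(1-X^*)\psi[\ell_0]\|\lesssim\beta.$$

Let $1_a=1(a\le\varphi_0<a+1)$. If a product $Y$ contains the factors of $X$, then $Y=\sum_{|a|\le\Phi_*}Y1_a$ up to a negligible error, by Lemma 4(d). Moreover $1_a\xi=G(\varphi_0-a,M_0)\xi_a$ with $\|\xi_a\|\le2\|1_a\xi\|$. So (14) and Lemma 8 apply to each term, and summing over $a$ costs a factor $O(\Phi_*^{1/2})$.

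Let $\psi^i$ be the approximant from Step 3 that is quiet at $\ell^i$. Step 2 gives
$$|\langle Y_iX\xi,\psi[\ell_0]\rangle|\le\|Y_iX\xi\|\,\|\psi-\psi^i\|+C\Phi_*^{1/2}e_0\|\xi\|.$$
Sum over $i$ and use (2). With $Y=(Y_\infty X)^*$, we obtain $\|(1-Y)\psi[\ell_0]\|\lesssim\beta$.

Now use the same decomposition with Lemma 8, and bound $U(\varphi_0)-U(a)$ by Lemma 4(b). For the regions $\Delta\subset D(\ell^{i_*})$ occurring in (13),
$$S(\Delta)Y=Ye^{-i|\Delta|U(\varphi_0)}+O(\beta)=e^{-i|\Delta|U(\varphi_0)}Y+O(\beta).\tag{16}$$

**Step 5: conclusion.** Select grid times $\ell^i$ whose cutoffs $\chi_i=\chi_{\varepsilon',\ell^i}$ cover the labels of the given frame. Put $O_i=[\![\varepsilon'^{1+\gamma}E_{\chi_i}]\!]^{1/2}$. For $C$ large, these labels are disjoint from those of $\varphi_0$, so $O_i$ commutes with $\varphi_0$. Apply (13) and (16) at the times $t_0$ and $\ell^i$:
$$\|O_i\psi_{t_0}\|\le\|O_i\psi_{\ell^i}\|+C\beta.$$

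Also $Y$ controls $q=\varphi_0+j(h)$ at level $L^4\Phi^2$. So (13), (16) and Lemma 4(d) give $\|1(|q|>\Phi_*-1)\psi_{t_0}\|\lesssim\beta$.

Lemma 7 now yields $\|(1-\Pi)\mathcal V\psi_{t_0}\|^2\lesssim L\beta^2$. Average over $\tau$ in an interval of length $\varepsilon'$. ∎

## 6. Induction on scales

Let $\rho_1,\rho_2,\rho_3$ be fixed mollifiers rescaled to $\varepsilon$, with $\rho_i>0$ on $[-R_i\varepsilon,R_i\varepsilon]$. Choose $R_1$ large in terms of $\chi_0$ and $\sup|z'|$. Then choose $R_2$ and $R_3$ large in turn. Define
$$\kappa_\varepsilon=\frac{\rho_1+\rho_2+L^{-6}\rho_3}{2+L^{-6}},\qquad A_\delta=\Theta_\delta,\qquad A_\varepsilon=\kappa_\varepsilon*A_{\varepsilon'}.$$
The convolution is in time. This defines $A_\varepsilon$ whenever $\delta=\varepsilon^{(1+\theta)^i}$ for an integer $i\ge0$. Each $A_\varepsilon(t)$ is a closed semibounded form, with values in $(-\infty,\infty]$, localized within $O(\varepsilon)$ of $Z(t)$.

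**Proposition 10.** *There is $c_0>0$ such that, for all small $\varepsilon$ and uniformly in $\delta$,*
$$A_\varepsilon(t)\ge\mathcal G_\varepsilon(t)-\varepsilon^{-2-3\theta},\qquad\text{where }\mathcal G_\varepsilon=c_0\varepsilon^{-2-\gamma}F_\varepsilon.\tag{17}$$

*Proof.* For $\varepsilon=\delta$, (5) gives
$$\Theta_\delta\ge c\big(\delta^{-1}E_\chi+\varphi(\tilde k_{\delta,t})^d\big)-C\delta^{-2}$$
on the time-$t$ slice, which implies (17).

Assume (17) at scale $\varepsilon'$. Write $A',\mathcal G'$ for the operators at that scale, and put $D=\varepsilon'^{-2-3\theta}\le L^6\varepsilon^{-2}$. Let $\nu$ denote any error $\prec\varepsilon'^{-2}$.

Fix $\rho\in\{\rho_1,\rho_2\}$. By hypothesis,
$$B=\rho*(A'-\mathcal G')(t)+D\ge0.$$
Here $\rho*A'(t)=\int w_1\Theta_\delta$, where $w_1$ is a smooth probability density at scale $\varepsilon$.

Take a frame with $\hat\Phi=\Phi_*$ at a time $O(\varepsilon)$ before $\operatorname{supp}w_1$, and use that time as the origin. Choose its radius, depending only on $\rho$ and the geometry, so that $B$ and $F_\varepsilon(t)$ are localized in the inner interval. We work in the summand $a$ of the target of $\mathcal V$.

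**Step 1: a free comparison operator.** Let $F^0$ be obtained from $F$ by using the free evolution in its first term and replacing the field by $a$ in its second term. Define $\mathcal G'^0$ accordingly. Let $h_0$ be the pair of functions in (1) for the weight $w_1$, read as functions of the labels. Put
$$B_0=\mathsf T(h_0)+\int w_1(t')Q_{t'}(a)\,dt'-\rho*\mathcal G'^0(t)+D.$$

By the choice of $R_1$, for some fixed $c>0$,
$$h_0\ge c\,\varepsilon^{-1}\chi_{\varepsilon,t}^2+c\int\rho(t-t')\,\varepsilon'^{-1}\chi_{\varepsilon',t'}^2\,dt'.$$
If $\varepsilon'=\delta$, the second term uses $k\propto\chi_0^2$. Otherwise it uses the factor $\kappa_{\varepsilon'}$ in $w_1$. The difference of the two sides has $C^2$ norm $O(\varepsilon^{-3})$ and support of length $O(\varepsilon)$.

Also $Q_t(a)\ge ca^d-C$, and $\Phi^df_0(a/\Phi)\le a^d$ at every scale. So for $c_0$ small, (5) gives
$$B_0\ge D-\nu+c_1\big(\varepsilon^{-1}E_{\chi_{\varepsilon,t}}+a^d\big)\ge0,\tag{18}$$
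with $c_1>0$ independent of $c_0$.

**Step 2: comparison on tame vectors.** The shift $W_a$ commutes with the currents in the inner interval. Lemma 5 therefore gives
$$\|[B_0,\Pi]\|\le\nu,\qquad\|[F^0_\lambda,\Pi]\|\prec\lambda^\gamma\quad(\lambda=\varepsilon,\varepsilon').$$
A local Heisenberg observable is a limit of operators $S(\Delta)^*OS(\Delta)$, where $O$ is its free counterpart. Use (12) on both sides of $O$, together with the commutator bound. Replacing the field by $a$ costs $O_\prec(\Lambda^{1/2}/\Phi)$. Thus
$$\|(F_\lambda-F^0_\lambda)\Pi\|\prec\lambda^\gamma.\tag{19}$$

We claim that, for $\zeta=\Pi\xi$ with $\|\xi\|\le1$,
$$\|B\zeta^\sharp-B_0\zeta\|\le\nu.\tag{20}$$
The terms involving $\mathcal G'$ are covered by (19). For the rest, use (1). Lemmas 5 and 6 give $\|\mathsf T(h_0)(\zeta^\sharp-\zeta)\|\prec\varepsilon^{-2}$.

If $\varphi$ is replaced by the constant $a$, the potential terms in (1) sum to zero. So it remains to estimate the effect of this replacement on all potential terms, including $Q_t$.

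If $\delta<\varepsilon^A$, first increase the smearing width of the terms concentrated on the curve to $\varepsilon^A$. By Lemma 2(a), this costs $O(1)$ for a large fixed $A$, since $\|(H+C)^{r_0}\zeta^\sharp\|\lesssim\varepsilon^{-1000r_0}$.

All widths are now at least a fixed power of $\varepsilon$. By (F3), (9) and (2), the replacement costs
$$O_\prec\big(\Phi_*^{d-1}\Lambda^{d/2}+\varepsilon^2\Phi_*^d\big)\le\varepsilon^{-2}.$$
This proves (20).

**Step 3: truncation.** Let $L^{12}\varepsilon^{-2}\le\mu\le\varepsilon^{-2-\gamma}$ and $f(x)=\mu x/(\mu+x)$. Apply (20) to $\zeta=\Pi\,\mu(\mu+B_0)^{-1}\xi$. This gives $(\mu+B)\zeta^\sharp=\mu\Pi\xi+O(\nu)$. Since $B\ge0$, we can invert $\mu+B$, and we obtain
$$\|(f(B)-f(B_0))\Pi\|\le\nu.$$

The self-adjoint operator $f(B)-f(B_0)$ is at least $-\mu$. For a unit vector $\psi$, put $\beta=\|(1-\Pi)\mathcal V\psi\|$. Then
$$\langle B\rangle_\psi\ge\langle f(B)\rangle_{\mathcal V\psi}\ge\langle f(B_0)\rangle_{\mathcal V\psi}-\mu\beta^2-\nu.$$

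For $0\le x\le\mu$ and $y\ge0$ we have $f(x+y)\ge x-x^2/\mu+\frac14f(y)$. Also $D^2/\mu\le\varepsilon^{-2}$. Operator monotonicity and (18) therefore give $f(B_0)\ge D-\nu+3c_0\mu F^0_\varepsilon(t)$, if $c_0$ is small.

By (19), replacing $F^0_\varepsilon$ by $F_\varepsilon$ costs $C\mu\beta^2+\nu$. The constant $D$ cancels, and we are left with
$$\langle\rho*(A'-\mathcal G')\rangle_\psi\ge3c_0\mu\langle F_\varepsilon\rangle_\psi-C\mu\beta^2-\nu.\tag{21}$$

**Step 4: closing the induction.** For $\rho=\rho_i$ and $R_{i+1}$ large, Proposition 9 gives
$$\varepsilon^{-2-\gamma}\beta^2\lesssim L^{-\gamma}\langle\rho_{i+1}*\mathcal G'\rangle_\psi+\varepsilon^{-2}.$$
Use (21) for $\rho_1$ with the largest $\mu$, and for $\rho_2$ with the smallest $\mu$. Use the induction hypothesis for $\rho_3$. This gives
$$\begin{aligned}
\rho_1*A'&\ge3\mathcal G_\varepsilon-CL^{-\gamma}\rho_2*\mathcal G'-\nu,\\
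\rho_2*A'&\ge\rho_2*\mathcal G'-CL^{12}\varepsilon^\gamma\rho_3*\mathcal G'-\nu,\\
L^{-6}\rho_3*A'&\ge L^{-6}\rho_3*\mathcal G'-\varepsilon^{-2}.
\end{aligned}$$
For small $\varepsilon$ we have $CL^{-\gamma}\le1$, $CL^{18}\varepsilon^\gamma\le1$ and $\nu\ll\varepsilon^{-2-3\theta}$. Adding the three lines proves (17). ∎

## 7. General weights

It remains to build $w$ from the special weights of Section 6. Choose scales $\varepsilon_{j+1}=\varepsilon_j^{1+\theta}$ ending at $\varepsilon_J=\delta$, with $\varepsilon_0\in[\varepsilon_*^{1+\theta},\varepsilon_*]$ for a small $\varepsilon_*=\varepsilon_*(w)$. We construct $w_j\ge0$ with $w_J=w$ and
$$\kappa_{\varepsilon_j}*w_j\le w_{j+1},\qquad\int(w-w_j)\lesssim\varepsilon_j^{9/4}.\tag{22}$$

Let $p_j=1+\sum_{r=1}^6c_{j,r}\partial_t^r$ invert convolution with $\kappa_{\varepsilon_j}*\dots*\kappa_{\varepsilon_{J-1}}$ on polynomials of degree at most six. Then $c_{j,r}=O(\varepsilon_j^r)$ and $p_J=1$. Taylor's theorem gives
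$$\kappa_{\varepsilon_j}*p_jw=p_{j+1}w+O(\varepsilon_j^7).$$
For $j<J$ and a large constant $C_1$, put
$$\mathcal E_j=\big\{w\ge\varepsilon_j^3,\ (C_1\varepsilon_j)^r|w^{(r)}|\le w\text{ for }1\le r\le6\big\},\qquad w_j=(1-\varepsilon_j^3)1_{\mathcal E_j}\,p_jw.$$

Within distance $O(\varepsilon_j)$ of $\mathcal E_j$, Taylor's theorem shows that the defining inequalities persist up to a factor four. Such points lie in $\mathcal E_{j+1}$ when $j+1<J$, and both $p_jw$ and $p_{j+1}w$ are $\gtrsim\varepsilon_j^3$ there. The factor $1-\varepsilon_j^3$ absorbs the error $O(\varepsilon_j^7)$. This proves the first part of (22).

For the second part, write $\varepsilon=\varepsilon_j$ and $h=C_1\varepsilon$. Since $w\ge0$, we have $2h|w'|\le w+2h^2|w''|+Ch^3$. Off $\mathcal E_j$, it follows that
$$w+|p_jw|\lesssim\varepsilon^2|w''|+\varepsilon^3.$$
The set $\{|w''|\ge\varepsilon^{1/4}\}$ is covered by $O(\varepsilon^{-1/4})$ intervals on which $|w''|\ge\frac12\varepsilon^{1/4}$. In each of them, $\{w\lesssim\varepsilon^2\}$ has measure $O(\varepsilon^{7/8})$. Hence $\int_{\mathcal E_j^c}|p_jw|\lesssim\varepsilon^{9/4}$. As $\int p_jw=\int w$, this proves (22).

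Now $A_{\varepsilon_j}\ge-\varepsilon_j^{-2-3\theta}$ by (17), so
$$\int w\,\Theta_\delta=\int w_0A_{\varepsilon_0}+\sum_{j<J}\int(w_{j+1}-\kappa_{\varepsilon_j}*w_j)A_{\varepsilon_{j+1}}\ge-C\varepsilon_0^{-2-3\theta}-C\sum_j\varepsilon_j^{9/4}\varepsilon_{j+1}^{-2-3\theta}.$$
The series is bounded uniformly in $\delta$, because $(1+\theta)(2+3\theta)<9/4$. By (F1), the left side does not depend on $g$. This proves part 2 of the Theorem. Letting $\delta\to0$ proves part 1.

For part 3, take $\varepsilon_*=cT$ and run the construction in the variable $(t-t_0)/T$. The defect in (22) becomes $O(T(\varepsilon_j/T)^{9/4})$. The resulting constant is $O(T\varepsilon_1^{-2-3\theta})=O(T^{-1-8\theta})$, and $\theta$ may be taken arbitrarily small. ∎
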